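\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\Ph}{\Phi}
\newcommand{\ov}{\overline}

\title[Positive-definite complements and (T2)]{Positive-definite weak complements of integer tiles can fail the condition (T2)}
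\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every integer $N$ with at least two distinct prime divisors, we
construct a tile of a finite cyclic group with a normalized,
nonnegative, rational and positive-definite weak complement that
satisfies the Coven--Meyerowitz condition $(T1)$ and fails $(T2)$ at
order $N$. This settles a question left open by Kiss, Marshall,
Matolcsi, and Somlai, whose complements are not positive definite. We
also bring their dilation theorem to its sharp form: every dilation
$q\ge2$ works, their hypothesis is necessary, and the least period of an
example without positive definiteness is $60$. Finally, we give a set
that satisfies $(T1)$, fails $(T2)$, and has a positive-definite weak
complement.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A tiling of the integers by translates of a finite set is periodic, by a
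theorem of D.~Newman~\cite{N}, and so comes from a factorization
$A\oplus B=\zz_M$. We attach to $A\subset\zz_M$ the \emph{mask
polynomial} $A(X)=\sum_{a\in A}X^a$, with exponents in
$[M]=\{0,\ldots,M-1\}$. For a nonzero $Q\in\qq[X]$, let $S_Q$ be the set
of prime powers $s>1$ such that the cyclotomic polynomial $\Ph_s$
divides $Q$. The conditions of E.~Coven and A.~Meyerowitz~\cite{CM} are
\begin{enumerate}[(T1)]
\item $Q(1)=\prod_{s\in S_Q}\Ph_s(1)$;
\item $\Ph_{s_1\cdots s_k}\mid Q$ for all powers
$s_1,\ldots,s_k\in S_Q$ of distinct primes, $k\ge1$.
\end{enumerate}
A set satisfying both is a tile, and every tile satisfies $(T1)$. A
proof that every tile satisfies $(T2)$ is presented in a preprint of
J.~Prajapati~\cite{P}; we do not rely on it.

Weak tiling, introduced by N.~Lev and M.~Matolcsi~\cite{LM}, allows
weights on the translates. In this paper a \emph{weak complement} of a
nonempty set $A$ in a finite abelian group $G$ is a function with
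\[
 f:G\longrightarrow\rr_{\ge0},\qquad f(0)=1,\qquad \one_A*f=\one_G .
\]
It is \emph{positive definite} (PD) if $\widehat f\ge0$. Tiles and
spectral sets both have PD weak complements~\cite{KMMS24}. This led
G.~Kiss, I.~Londner, M.~Matolcsi, and G.~Somlai to ask whether a subset
of $\zz_M$ with a PD weak complement must tile, and whether both factors
must satisfy $(T1)$ and $(T2)$~\cite[Problems~1.1 and~1.2]{KLMS25}. They
showed that $(T2)$ can fail when neither factor is a set.

A \emph{polynomial weak complement} of $A\subset\zz_M$ is a polynomial
$P\in\qq[X]$ with nonnegative coefficients such that $P(0)=1$ and
\[
 A(X)P(X)\equiv1+X+\cdots+X^{M-1}\mod(X^M-1).
\]
Adding the coefficients of $P$ over each residue class modulo $M$ gives
a weak complement, its \emph{coefficient function}. We call $P$ positive
definite when this function is. An integer $N=\prod p_i^{\alpha_i}$ with
at least two distinct prime divisors is a \emph{mixed order}, and the
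$p_i^{\alpha_i}$ are its \emph{constituents}. We say that $P$
\emph{fails $(T2)$ at $N$} if all constituents of $N$ lie in $S_P$ and
$\Ph_N\nmid P$.

Our starting point is the main theorem of G.~Kiss, C.~Marshall,
M.~Matolcsi, and G.~Somlai~\cite[Theorems~1.4 and~4.2]{KMMS}, which
builds on the unsupported divisors of~\cite{KLMS26}; see also~\cite{TZ}.
It states that if a tile $A\subset\zz_M$ vanishes at a mixed order
$N\mid M$ and at none of its constituents, then some dilate
$qA\subset\zz_{qM}$ has a polynomial weak complement that satisfies
$(T1)$ and fails $(T2)$. The authors prove that their perturbations
always destroy positive definiteness, and leave the following
open~\cite[Section~7]{KMMS}.

\begin{question}\label{q:pd}
Can a tile have a positive-definite polynomial weak complement that
satisfies $(T1)$ and fails $(T2)$?
\end{question}

The closest subsequent work is that of S.~Fan and G.~Kiss~\cite{FK}.
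They prove that a set with a PD weak complement tiles when $M$ has at
most two prime divisors. They also construct a nontiling set of $10800$
elements in $\zz_{324000}$ with a PD weak complement. That set fails
$(T1)$ and satisfies $(T2)$ at the orders dividing the period.

\subsection{A positive-definite counterexample at every mixed order}
The answer to Question~\ref{q:pd} is yes, and the order at which $(T2)$
fails can be prescribed.

\begin{theorem}\label{thm:main}
Let $N$ be any mixed order. There are a multiple $n$ of $N$ and a set
$A\subset\zz_{n^3}$ of cardinality $n$ with the following properties.
\begin{enumerate}[(1)]
\item The set $A$ tiles $\zz_{n^3}$ and satisfies $(T1)$ and $(T2)$.
\item It has a positive-definite polynomial weak complement that
satisfies $(T1)$ and fails $(T2)$ at $N$.
\end{enumerate}
One can choose $n$ with exactly $16$ prime divisors not dividing $N$.
\end{theorem}

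Thus~\cite[Problem~1.2]{KLMS25} has a negative answer even if the set is
assumed to be a tile satisfying both conditions and the complement is
assumed to satisfy $(T1)$. The tile is constructed together with its
complement. One cannot instead dilate an arbitrary tile as
in~\cite{KMMS}: by~\cite[Corollary~7.2]{KMMS}, no dilate of
$\{0,2,3,4,6\}\subset\zz_{30}$ has such a complement.

The proof produces two sets in two different cyclic groups. One has a PD
weak complement $h$ that does not vanish at order $N$, and the other is a
tile that vanishes at no constituent of $N$. We arrange that they have
the same image, with multiplicities, in the largest common quotient of
the groups. The Chinese remainder theorem then glues them into one set
with both properties. In a basic block with three coordinates we match
the images only approximately. In a product of six blocks the error can
be removed exactly, by exchanging disjoint columns in all six
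directions.

Two ideas are taken from earlier work. The use of tiles with a common PD
weak complement but no common tiling complement, in a cyclic group, is
due to Fan and Kiss~\cite{FK}; we need a three-parameter family of such
complements, which we construct directly. The simultaneous modification
of disjoint columns in different directions goes back to
S.~Szab\'o~\cite{Sz}.

\subsection{Every dilation suffices}
Without positive definiteness, the theorem of~\cite{KMMS} has the
following sharp form. The dilation used in its main case
in~\cite{KMMS} exceeds $2M/N$.

\begin{theorem}\label{thm:dilation}
Let $A$ tile $\zz_M$ and let $q\ge2$ be any integer. The following are
equivalent:
\begin{enumerate}[(i)]
\item there is a mixed order $N\mid M$ such that $\Ph_N\mid A$ and no
constituent of $N$ lies in $S_A$;
\item the tile $qA\subset\zz_{qM}$ has a polynomial weak complement that
satisfies $(T1)$ and fails $(T2)$.
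\end{enumerate}
The complement in \textup{(ii)} can be chosen with coefficients in
$\zz[1/M]$.
\end{theorem}

The value $q=1$ must be excluded, by~\cite[Theorem~1.5]{KMMS}. The
explicit example of~\cite{KMMS} has period $180$, and
Corollary~\ref{cor:sixty} shows that the least possible period is $60$.

\subsection{The conditions for the set factor}
Our family of common complements also extends the counterexample of Fan
and Kiss to every triple of primes, reduces its size, and shows that the
set factor can fail $(T2)$ while satisfying $(T1)$.

\begin{theorem}\label{thm:sets}
\leavevmode
\begin{enumerate}[(1)]
\item For any three distinct primes, some cyclic group whose order has
exactly these prime divisors contains a set that has a PD weak
complement and is neither a tile nor spectral. There is such a set of
$60$ elements in $\zz_{1800}$.
\item There is a set of $330$ elements in $\zz_{9900}$ that has a PD
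weak complement, satisfies $(T1)$, and fails $(T2)$.
\end{enumerate}
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:background} collects the preliminary facts.
Section~\ref{sec:common} constructs the common complements,
Section~\ref{sec:matchings} studies a single block, and
Section~\ref{sec:gluing} proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:dilation} and~\ref{thm:sets} are proved in
Sections~\ref{sec:dilation} and~\ref{sec:sets}.

\section{Weak complements and prime-power divisors}\label{sec:background}

We write $\widehat f(\chi)=\sum_xf(x)\ov{\chi(x)}$ and
$\mass(f)=\sum_xf(x)$, and we identify multisets with their multiplicity
functions. If $f:\zz_M\to\qq$ and $d\mid M$, then $\widehat f$ vanishes
at one character of order $d$ exactly when it vanishes at all of them,
that is, when $\Ph_d$ divides $\sum_{x\in[M]}f(x)X^x$. We then say that
$f$ \emph{vanishes at order $d$}. A weak complement $f$ of $A$ has mass
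$M/|A|$ and vanishes at each order $d>1$, $d\mid M$, at which $A$ does
not. Evaluating $\one_A*f$ on $A$ shows that $f=0$ on
$(A-A)\setminus\{0\}$.

If $A\oplus B=\zz_M$, then $g_B=|B|^{-1}\one_B*\one_{-B}$ is a PD weak
complement of $A$, with $\widehat g_B=|\widehat{\one_B}|^2/|B|$;
see~\cite[Lemma~1.2]{KMMS24}.

\begin{lemma}[E.~Coven and A.~Meyerowitz, {\cite[Lemma~2.1]{CM}}]\label{lem:CM}
If $A\oplus B=\zz_M$, then $A$ and $B$ satisfy $(T1)$, and $S_A$ and
$S_B$ partition the set of prime powers $s>1$ dividing $M$.
\end{lemma}

The next lemma passes between functions and polynomials. The coefficient
transfer in part~(2) is that of~\cite[Lemma~4.1]{KMMS}, with a generic
parameter.

\begin{lemma}\label{lem:poly}
Let $A\oplus B=\zz_M$ with $|B|>1$.
\begin{enumerate}[(1)]
\item A polynomial weak complement $P$ of $A$ satisfies $(T1)$ if and
only if $S_P=S_B$.
\item Let $f$ be a rational weak complement of $A$ that vanishes at no
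order in $S_A$. Then $f$ is the coefficient function of a polynomial
weak complement $P$ with $S_P=S_B$. If $f$ has values in $\zz[1/D]$,
where $D\ge2$, then $P$ can be taken with coefficients in $\zz[1/D]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:CM}, every polynomial weak complement has
$S_B\subseteq S_P$ and $P(1)=|B|=\prod_{s\in S_B}\Ph_s(1)$. Since
$\Ph_s(1)>1$ for prime powers $s$, this gives (1).

For (2), let $F=\sum_{x\in[M]}f(x)X^x$. As $\mass(f)>1$, we have
$f(x)>0$ for some $0<x<M$. For rational $0<t<f(x)$, the polynomial
$P_t=F+tX^x(X^M-1)$ is a polynomial weak complement with coefficient
function $f$ and degree less than $2M$. Only finitely many $\Ph_d$ have
degree less than $2M$, and if $d\nmid M$, then $\Ph_d\mid P_t$ for at
most one $t$. Hence for $t=D^{-j}$ with $j$ large, all cyclotomic
divisors of $P_t$ have order dividing $M$. The hypothesis then gives
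$S_{P_t}=S_B$.
\end{proof}

We shall recognize weak complements through the equality case of
P.~Delsarte's linear programming bound~\cite{D}; compare~\cite{KLMS25}.

\begin{lemma}\label{lem:delsarte}
Let $h:G\to\rr_{\ge0}$ satisfy $h(0)=1$ and $\widehat h\ge0$. If
$U\subset G$ has $|U|\mass(h)=|G|$ and $h=0$ on $(U-U)\setminus\{0\}$,
then $h$ is a weak complement of $U$.
\end{lemma}
\begin{proof}
We have
\[
 |U|=\sum_{u,u'\in U}h(u-u')
 =\frac1{|G|}\sum_\chi\widehat h(\chi)|\widehat{\one_U}(\chi)|^2.
\]
The trivial character alone contributes $|U|$. The other terms are
nonnegative, so they vanish, and Fourier inversion gives
$\one_U*h=\one_G$.
\end{proof}

\section{A family of common positive-definite complements}\label{sec:common}

Call a triple $(a,b,c)$ of pairwise coprime positive integers
\emph{admissible} if
\[
 \max(b,c)<a<bc .
\]
In this section and the next, we fix such a triple and put $n=abc$ and
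\begin{equation}\label{eq:groups}
\begin{gathered}
 G=\zz_{a^2}\times\zz_{b^2}\times\zz_{c^2},\\
 G'=\zz_{a^3}\times\zz_{b^2}\times\zz_{c^2},\qquad
 G''=\zz_{a^2}\times\zz_{b^3}\times\zz_{c^3}.
\end{gathered}
\end{equation}
These groups are cyclic. A \emph{transversal} in $\zz_{d^e}$ is a
complete system of residues modulo $d$.

\begin{proposition}\label{prop:common}
\leavevmode
\begin{enumerate}[(1)]
\item The subsets
\[
 T_1=a\zz_{a^2}\times[b]\times[c],\qquad
 T_2=[a]\times b\zz_{b^2}\times c\zz_{c^2}
\]
of $G$ have a common rational PD weak complement $h_0$.
\item There is a rational function $h$ on $G'$ that is a PD weak
complement of each of the following sets:
\begin{enumerate}[(a)]
\item the product of a coset of $a^2\zz_{a^3}$ and two transversals;
\item the product of a transversal, a coset of $b\zz_{b^2}$, and a coset
of $c\zz_{c^2}$;
\item for any map $\psi:[b]\times[c]\to[a]$, the set
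\[
 U_\psi=\{(a\psi(y,z)+a^2u,\,y,\,z):u\in[a],\ y\in[b],\ z\in[c]\}.
\]
\end{enumerate}
Moreover, $\widehat h>0$ at every character of order $d_1d_2$, where
$d_1\mid a$, $d_2\mid b$, and $d_1,d_2>1$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Functions of levels.}
The \emph{level} of $x\in\zz_{d^e}$ is the largest $i\le e$ with
$x\in d^i\zz_{d^e}$. The level of a character of $\zz_{d^e}$ is the
least $i$ such that its order divides $d^i$. Thus points and characters
of $G$ or $G'$ have levels $(i,j,k)$. Let $H_{ijk}$ be the subgroup of
index $a^ib^jc^k$.

Suppose that a function $f$ depends only on the level. It is then a
linear combination of the $\one_{H_{ijk}}$, so $\widehat f$ also depends
only on the level. Put $m_i(j,k)=\sum_{x\in H_{ijk}}f(x)$, and set this
to zero for indices out of range. The sum of $\widehat f$ over the
characters trivial on $H_{ijk}$ is $a^ib^jc^km_i(j,k)$. By
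inclusion--exclusion, the sums of $f$ and of $\widehat f/\mass(f)$ over
level $(i,j,k)$ are, respectively,
\begin{align}
 &\sum_{e\in\{0,1\}^3}(-1)^{e_1+e_2+e_3}\,m_{i+e_1}(j+e_2,k+e_3),
   \label{eq:E}\\
 &\frac1{m_0(0,0)}\sum_{e\in\{0,1\}^3}(-1)^{e_1+e_2+e_3}\,
   a^{i-e_1}b^{j-e_2}c^{k-e_3}\,m_{i-e_1}(j-e_2,k-e_3).\label{eq:Theta}
\end{align}
Conversely, through \eqref{eq:E}, any rational array $m$ defines a
rational function of the level with these subgroup sums.

\emph{The function on $G$.}
Index rows by $j=0,1,2$ and columns by $k=0,1,2$. Define $h_0$ by
\[
 m_0=\begin{pmatrix}abc&ab&ab/c\\ac&a&a/c\\ac/b&c&1\end{pmatrix},\quad
 m_1=\begin{pmatrix}bc&a&a/c\\bc&a&a/c\\c&c&1\end{pmatrix},\quad
 m_2=\begin{pmatrix}bc/a&1&1\\bc/a&1&1\\1&1&1\end{pmatrix}.
\]
Then $h_0(0)=1$ and $\mass(h_0)=n$. By admissibility, the numbers
\[
 \lambda=\frac ab-1,\qquad \rho=\frac ac-1,\qquad \sigma=\frac{bc}a-1
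\]
are positive. Write $K=a(b-1)(c-1)$. The sums \eqref{eq:E} are
\begin{gather*}
 E_0=\begin{pmatrix}K&K/c&a(b-1)/c\\(b-1)c\lambda&0&0\\c\lambda&0&0\end{pmatrix},\\
 E_1=\begin{pmatrix}0&0&0\\(a-1)\sigma&(c-1)\rho&\rho\\0&c-1&0\end{pmatrix},\qquad
 E_2=\begin{pmatrix}0&0&0\\\sigma&0&0\\0&0&1\end{pmatrix},
\end{gather*}
and the sums \eqref{eq:Theta} are
\begin{gather*}
 \Theta_0=\begin{pmatrix}1&0&0\\0&0&0\\0&\sigma&0\end{pmatrix},\qquad
 \Theta_1=\begin{pmatrix}0&\lambda&0\\b-1&(b-1)\lambda&0\\0&(a-1)\sigma&0\end{pmatrix},\\
 \Theta_2=\begin{pmatrix}0&0&a(c-1)/b\\0&0&K/b\\b\rho&b(c-1)\rho&K\end{pmatrix}.
\end{gather*}
All entries are nonnegative, so $h_0\ge0$ and $\widehat h_0\ge0$.
Differences in $T_1$ have levels with $i\in\{1,2\}$ and
$j,k\in\{0,2\}$. Differences in $T_2$ have $i\in\{0,2\}$ and
$j,k\in\{1,2\}$. In both cases $E_i(j,k)=0$ except at the origin. Since
$|T_1|=|T_2|=n$, Lemma~\ref{lem:delsarte} proves (1).

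\emph{The function on $G'$.}
Now $i$ runs from $0$ to $3$. Define $h$ by the array
$(am_0,\,am_1,\,m_1,\,m_2)$, so that $h(0)=1$ and $\mass(h)=an=|G'|/n$.
The sums \eqref{eq:E} and \eqref{eq:Theta} become
\[
 \bigl(aE_0,\ (a-1)(E_1+E_2),\ E_1,\ E_2\bigr)
 \qquad\text{and}\qquad
 (\Theta_0,\ \Theta_1,\ 0,\ \Theta_2).
\]
Hence $h\ge0$ and $\widehat h\ge0$. Each listed set has $n$ elements. In
cases (a) and (c), its differences have levels with $i\ge1$ and
$j,k\in\{0,2\}$, and the level $(1,2,2)$ does not occur. In case (b),
they have $i\in\{0,3\}$ and $j,k\in\{1,2\}$. The function $h$ is zero at
all these levels except at the origin, so Lemma~\ref{lem:delsarte}
applies. Finally, a character of order $d_1d_2$ has level $(1,1,0)$, and
$\Theta_1(1,0)=b-1>0$.
\end{proof}

\section{Matchings in a single block}\label{sec:matchings}

We compare the sets of Proposition~\ref{prop:common}(2) with tiling
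complements of the box
\[
 B=[a]\times[b^2]\times[c^2]\subset G''.
\]
For arbitrary integers $x_0$, $y_s$, and $z_{s,v}$, the set
\begin{equation}\label{eq:V}
 V=\{(x_0+as,\ y_s+b^2v,\ z_{s,v}+c^2u):s\in[a],\ v\in[b],\ u\in[c]\}
\end{equation}
satisfies $V\oplus B=G''$. Indeed, in a representation of a given point,
the first coordinate determines $s$, the second then determines $v$, and
the third determines $u$.

Both $G'$ and $G''$ project onto $G$. From now on a bar denotes the
image in $G$, counted with multiplicity.

\begin{definition}
A \emph{matching of length $m\ge0$} is a list of pairs of sets
$(U_j,V_j)$, $1\le j\le m$, with repetitions allowed, such that
\[
 \one_{U_j}*h=\one_{G'},\qquad V_j\oplus B=G'',\qquad
 \sum_{j=1}^m\ov U_j=\sum_{j=1}^m\ov V_j .
\]
\end{definition}

Matchings can be concatenated. We need matchings of every large length
in which almost all entries equal one fixed pair. We first control the
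length modulo $n$. This is the step that requires both families (a)
and~(b).

\subsection{Lengths in every residue class}

\begin{lemma}\label{lem:residue}
For every integer $m$ there is a matching whose length is less than
$6n^2$ and congruent to $m$ modulo $n$.
\end{lemma}
\begin{proof}
On $\zz_{d^2}$, consider three kinds of multisets of mass $d$: a point
with multiplicity $d$ (kind $\mathsf P$), a transversal (kind
$\mathsf T$), and a coset $C_x=x+d\zz_{d^2}$ (kind $\mathsf C$). By
Proposition~\ref{prop:common}(2)(a),(b), each product multiset on $G$ of
kind $\mathsf{PTT}$ or $\mathsf{TCC}$ equals $\ov U$ for some $U$ with
$\one_U*h=\one_{G'}$. Each product of kind $\mathsf{CPP}$ equals $\ov V$
for a set \eqref{eq:V} with constant $y_s$ and $z_{s,v}$.

For $u\in[d]$, take the transversals
\[
 Y_u=\{0\}\cup\{x+du:0<x<d\},\qquad Z_u=\{du\}\cup\{1,\ldots,d-1\}.
\]
They satisfy
\begin{align}
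 \sum_{u\in[d]}\one_{Y_u}+\sum_{0<u<d}d\,\delta_{du}
   &=d\,\one_{C_0}+\sum_{0<x<d}\one_{C_x},\label{eq:ida}\\
 \sum_{u\in[d]}\one_{Z_u}+(d-1)\one_{C_0}
   &=\sum_{x\in C_0\cup\{1,\ldots,d-1\}}d\,\delta_x.\label{eq:idb}
\end{align}
Every side is a sum of $2d-1$ multisets of mass $d$. Identity
\eqref{eq:ida} has kinds $\mathsf T,\mathsf P$ on the left and
$\mathsf C$ on the right. Identity \eqref{eq:idb} has kinds
$\mathsf T,\mathsf C$ on the left and $\mathsf P$ on the right.

Use \eqref{eq:ida} in the coordinate $d=a$, or \eqref{eq:idb} in the
coordinate $d=b$ or $d=c$. Extend each term on the left to a product of
kind $\mathsf{PTT}$ or $\mathsf{TCC}$, and each term on the right to a
product of kind $\mathsf{CPP}$. Then take all $(n/d)^2$ translates of
each product in the other two coordinates. The translates of one product
add up to the original term tensored with the constant $n/d$. We
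therefore obtain a matching of length
\[
 \ell_d=(2d-1)(n/d)^2,\qquad d\in\{a,b,c\}.
\]
This number is coprime to $d$ and divisible by $n/d$. Choose $e_d\in[d]$
with $e_d\ell_d\equiv m\pmod d$, and concatenate $e_d$ copies for each
$d$. The total length is congruent to $m$ modulo $n$, and
$e_d\ell_d<2n^2$ for each $d$.
\end{proof}

\subsection{An approximately matching pair}
Put
\[
 \varepsilon=\max\Bigl(\frac ba,\ \frac ca,\ \frac a{bc}\Bigr).
\]
The implied constants in the next proposition are absolute.

\begin{proposition}\label{prop:matching}
If $\varepsilon$ is smaller than a suitable absolute constant, there are
sets $U\subset G'$ and $V\subset G''$, with $\one_U*h=\one_{G'}$ and
$V\oplus B=G''$, such that the following hold.
\begin{enumerate}[(1)]
\item The multisets $\ov U$ and $\ov V$ have the same support $\Gamma$,
and all their nonzero values are $(1+O(\varepsilon))a$.
\item For every integer $m\ge6n^2$ there is a matching of length $m$ in
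which all but at most $6n^2+O(\varepsilon m)$ entries equal $(U,V)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The pair.}
Write $a=\sum_{y\in[b]}k_y$ with integers $k_y$ differing by at most
one. Cut the row $\{y\}\times[c]$ into $k_y$ parts whose sizes differ by
at most one. This partitions $[b]\times[c]$ into parts $R_s$, $s\in[a]$,
each contained in a single row. Since $k_y=(1+O(\varepsilon))a/b$, we
have
\[
 |R_s|=(1+O(\varepsilon))\,bc/a .
\]
Let $\psi=s$ on $R_s$ and put $U=U_\psi$. Then $\ov U=a\one_\Gamma$,
where
\[
 \Gamma=\{(as,y,z):s\in[a],\ (y,z)\in R_s\}.
\]
Define $V$ by \eqref{eq:V} with $x_0=0$, letting the $b$ points
$(y_s,z_{s,v})$, $v\in[b]$, run through $R_s$ as evenly as possible.
Then $\ov V$ is supported in $\Gamma$, and its value at a point over
$R_s$ is $c\,(b/|R_s|+O(1))=(1+O(\varepsilon))a$. This proves (1).

\emph{A matching of length $n$.}
Let $w_0=\lfloor bc/\max_s|R_s|\rfloor$. The average of the $|R_s|$ is
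$bc/a$, so $w_0\le a$; also $w_0=(1+O(\varepsilon))a$. Consider the
array on $[a]\times[b]\times[c]$ that equals $w_0$ when $(y,z)\in R_s$
and zero otherwise. Its sums over $s$ are at most $a$, and its sums over
$(y,z)$ are at most $bc$. As long as its total is less than $n$, one sum
of each type is below its bound, and we may add one to their common
entry. We end with a nonnegative integer array $w$ satisfying
\[
 \sum_sw(s,y,z)=a,\qquad \sum_{y,z}w(s,y,z)=bc .
\]
Identify $(s,y,z)$ with $(as,y,z)\in G$. Then $w\ge w_0$ on $\Gamma$.
The integer
\[
 \kappa=\bigl\lfloor nw_0/\max(a,\max\ov V)\bigr\rfloor
\]
satisfies $0\le n-\kappa=O(\varepsilon n)$, and both arrays
\[
 W'=\frac{nw-\kappa\ov U}a,\qquad W''=\frac{nw-\kappa\ov V}c
\]
are nonnegative and integer-valued.

For each $(y,z)$ we have $\sum_sW'(s,y,z)=n-\kappa$. Hence $W'$ is a sum
of $n-\kappa$ graphs of maps $\psi':[b]\times[c]\to[a]$, and $aW'$ is
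the sum of the corresponding multisets $\ov U_{\psi'}$.

For $W''$ we have
\[
 \sum_zW''(s,y,z)=ab\sum_zw(s,y,z)-\kappa b\,\one_{\{y=y_s\}},\qquad
 \sum_{y,z}W''(s,y,z)=b(n-\kappa).
\]
The first sum is divisible by $b$. Thus, for each $s$, the multiset
$W''(s,\cdot,\cdot)$ splits into $n-\kappa$ groups of $b$ points, with
$y$ constant in each group. One group for every $s$ supplies the data of
a set \eqref{eq:V} with $x_0=0$. Hence $cW''$ is the sum of the images
of $n-\kappa$ such sets.

The identity $\kappa\ov U+aW'=nw=\kappa\ov V+cW''$ is therefore a
matching of length $n$ with at least $\kappa$ entries equal to $(U,V)$.

\emph{Arbitrary lengths.}
Given $m\ge6n^2$, start with the matching of Lemma~\ref{lem:residue} and
append copies of the matching of length $n$ until the length is $m$. At
most $m/n$ copies are needed, which proves (2).
\end{proof}

\section{Column exchanges and the glued tile}\label{sec:gluing}

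Let $Y=Y_1\times\cdots\times Y_k$. A \emph{$t$-column} of $Y$ is a
subset obtained by fixing all coordinates except the $t$th. We write it
as $Y_t\times\{u\}$, with $u\in\prod_{s\ne t}Y_s$. The following is the
form of Szab\'o's modification~\cite{Sz} that we need.

\begin{lemma}\label{lem:columns}
Let $f_t$ be a weak complement of $Y_t$ for $1\le t\le k$. Choose
pairwise disjoint columns of $Y$, in any directions. Replace each chosen
column $Y_t\times\{u\}$ by $Z\times\{u\}$, where $Z$ is a set, depending
on the column, that also has $f_t$ as a weak complement. The resulting
multiset is a set, and $f=f_1\otimes\cdots\otimes f_k$ is a weak
complement of it.
\end{lemma}
\begin{proof}
As the removed columns are disjoint, the resulting multiplicity function
$\nu$ is nonnegative. An exchange does not affect the convolution with
$f$, because $(\one_Z-\one_{Y_t})*f_t=0$. Thus $\nu*f=1$. Since $f\ge0$
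and $f(0)=1$, it follows that $\nu\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The six blocks.}
Write $N=N_1N_2$ with coprime $N_1,N_2>1$, and let $L$ be large. Implied
constants may now depend on $N$. Let $a_1$ be the least power of $N_1$
exceeding $L^3$, and $b_1$ the least power of $N_2$ exceeding $L^2$. By
the prime number theorem, we can choose sixteen distinct primes not
dividing $N$,
\[
 a_2,\ldots,a_6\in[L^3,2L^3],\qquad
 b_2,\ldots,b_6,c_1,\ldots,c_6\in[L^2,2L^2].
\]
Each triple $(a_t,b_t,c_t)$ is admissible, with $\varepsilon=O(1/L)$ and
$n_t=a_tb_tc_t\asymp L^7$. Let $G_t,G_t',G_t'',h_t,B_t$ be the objects of
Sections~\ref{sec:common} and~\ref{sec:matchings} for this triple. Let
$U^t,V^t,\Gamma_t$ be given by Proposition~\ref{prop:matching}, and
write $\mu_t$ and $\tau_t$ for the images of $U^t$ and $V^t$ in $G_t$.
Both are supported on $\Gamma_t$, with values $\asymp L^3$ there.

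Put $\alpha=\prod a_t$, $\beta=\prod b_tc_t$, and $n=\alpha\beta$. By
the Chinese remainder theorem,
\[
 \prod_tG_t=\zz_{n^2},\qquad \prod_tG_t'=\zz_{\alpha n^2},\qquad
 \prod_tG_t''=\zz_{\beta n^2},
\]
and the projections become reduction modulo $n^2$.

\emph{The error to be removed.}
The images of $\prod U^t$ and $\prod V^t$ in $\zz_{n^2}$ differ by the
telescoping sum
\begin{equation}\label{eq:telescope}
 \bigotimes_t\mu_t-\bigotimes_t\tau_t
 =\sum_{t=1}^6\ \sum_{\gamma\in\prod_{s\ne t}\Gamma_s}
   m(t,\gamma)\,(\mu_t-\tau_t)\otimes\delta_\gamma,
\end{equation}
where $\mu_t-\tau_t$ occupies the $t$th coordinate and
\[
 m(t,\gamma)=\prod_{s<t}\tau_s(\gamma_s)\prod_{s>t}\mu_s(\gamma_s)
 \asymp L^{15}.
\]
Since $n_t^2\asymp L^{14}$, Proposition~\ref{prop:matching}(2) provides,
for every $(t,\gamma)$, a matching $(U_j^{t,\gamma},V_j^{t,\gamma})$ of
length $m(t,\gamma)$ in the $t$th block with only $O(L^{14})$ entries
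different from $(U^t,V^t)$. Let $J(t,\gamma)$ be the set of indices of
these entries. The matching identity reads
\begin{equation}\label{eq:correction}
 \sum_{j\in J(t,\gamma)}\bigl(\ov U_j^{t,\gamma}-\mu_t\bigr)
 -\sum_{j\in J(t,\gamma)}\bigl(\ov V_j^{t,\gamma}-\tau_t\bigr)
 =-m(t,\gamma)(\mu_t-\tau_t).
\end{equation}

\emph{Disjoint columns.}
Color each $U^s$ with the colors $1,\ldots,6$, dividing the fiber over
every point of $\Gamma_s$ as evenly as possible. Call a $t$-column
$U^t\times\{u\}$ \emph{available} if all five coordinates of $u$ have
color $t$. Distinct available columns are disjoint. This is clear for
columns in the same direction. For directions $t\ne t'$, any coordinate
$s\notin\{t,t'\}$ has color $t$ on one column and color $t'$ on the
other.

For each $(t,\gamma)$, the number of available $t$-columns with $u$
lying over $\gamma$ is at least
\[
 \prod_{s\ne t}\lfloor\mu_s(\gamma_s)/6\rfloor\asymp L^{15}.
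\]
For large $L$ this exceeds $|J(t,\gamma)|$, uniformly in $t$ and
$\gamma$. Assign a different such column to each $j\in J(t,\gamma)$, and
replace $U^t$ in it by $U_j^{t,\gamma}$. By Lemma~\ref{lem:columns}, we
obtain a set $A'\subset\zz_{\alpha n^2}$ of $n$ elements with the PD
weak complement $h_1\otimes\cdots\otimes h_6$.

Carry out the same procedure on $\prod V^t$, with the replacements
$V_j^{t,\gamma}$ and the weak complements $\one_{B_t}$. It gives a set
$A''$ with $A''\oplus\prod B_t=\zz_{\beta n^2}$. The exchanges belonging
to $(t,\gamma)$ change the difference of the two images by the left side
of \eqref{eq:correction} tensored with $\delta_\gamma$. Together they
cancel \eqref{eq:telescope}. Hence $A'$ and $A''$ reduce to the same
multiset modulo $n^2$.

\emph{Gluing.}
Choose a bijection $A'\to A''$ preserving residues modulo $n^2$. The
moduli $\alpha n^2$ and $\beta n^2$ have greatest common divisor $n^2$
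and least common multiple $n^3$. Each pair of corresponding points thus
has a unique common lift to $\zz_{n^3}$. The set $A$ of these lifts has
$n$ elements and reduces bijectively onto both $A'$ and $A''$.

Let $h^*$ be the pullback of $h_1\otimes\cdots\otimes h_6$ to
$\zz_{n^3}$, and let $B^*$ be the preimage of $\prod B_t$. Then
\[
 \one_A*h^*=\one_{\zz_{n^3}},\qquad A\oplus B^*=\zz_{n^3}.
\]
Pulling back multiplies the Fourier transform by $\beta$ at the
characters of the quotient, and gives zero at all other characters. So
$h^*$ is a rational PD weak complement of $A$. Since $N_1\mid a_1$ and
$N_2\mid b_1$, Proposition~\ref{prop:common} shows that
$\widehat{h^*}>0$ at the characters of order $N$.

\emph{The conditions for $A$.}
The set $B^*$ is the product of the sets $[a_t]+a_t^2\zz_{a_t^3}$,
$[b_t^2]\subset\zz_{b_t^3}$, and $[c_t^2]\subset\zz_{c_t^3}$. At a
character of order $d>1$ of the corresponding coordinate, these sets
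have nonzero Fourier transform exactly when, respectively,
\begin{equation}\label{eq:nonzero}
 (d\mid a_t^2\text{ and }d\nmid a_t),\qquad d\nmid b_t^2,\qquad
 d\nmid c_t^2 .
\end{equation}
By Lemma~\ref{lem:CM}, the set $A$ satisfies $(T1)$, and $S_A$ consists
of the prime powers that satisfy \eqref{eq:nonzero} in their coordinate.
Each condition in \eqref{eq:nonzero} is preserved by products of coprime
orders. Hence $B^*$ does not vanish at any product of pairwise coprime
elements of $S_A$, and so $A$ does. This is $(T2)$. The constituents of
$N$ divide $a_1$ or $b_1$, so they belong to $S_{B^*}$.

\emph{The conditions for the complement.}
The average
\[
 f=\tfrac12\,(g_{B^*}+h^*)
\]
is a rational PD weak complement of $A$. Both summands have nonnegative
Fourier transforms. The first is positive at all orders in $S_A$, and
the second is positive at order $N$. By Lemma~\ref{lem:poly}, $f$ is the
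coefficient function of a polynomial weak complement $P$ that satisfies
$(T1)$ and has $S_P=S_{B^*}$. All constituents of $N$ lie in $S_P$,
while $\Ph_N\nmid P$.
\end{proof}

\section{Arbitrary dilations and the least period}\label{sec:dilation}

As in~\cite{KMMS}, we place a perturbation with Fourier support at a
single order in a nonzero residue class modulo $q$. The difference is
that the unperturbed complement is constant on that class, so a single
class absorbs all the negative values.

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
Let $A\oplus B=\zz_M$. Then $qA\oplus C=\zz_{qM}$ for $C=[q]+qB$, and
the mask polynomial of $qA$ is $A(X^q)$.

Assume (i). Let $R$ be the sum of the characters of $\zz_M$ of order
$N$. This is an integer-valued Ramanujan sum, its Fourier support
consists of the characters of order $N$, and $\one_A*R=0$. For
$x\in[M]$, define
\[
 f(qx)=g_B(x),\qquad
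 f(j+qx)=\frac1{|A|}+\eta R(x)\one_{\{j=1\}}\quad(0<j<q),
\]
where $\eta>0$ is small enough that $f\ge0$. Checking each residue class
modulo $q$ shows that $f$ is a weak complement of $qA$. If
$\zeta^{qM}=1$ and $\omega=\zeta^q\ne1$, then
\begin{equation}\label{eq:eval}
 \sum_{y\in[qM]}f(y)\zeta^y
 =\frac{|B(\omega)|^2}{|B|}+\eta\,\zeta\sum_{x\in[M]}R(x)\omega^x .
\end{equation}
If the order of $\zeta$ lies in $S_{qA}$, then that of $\omega$ lies in
$S_A$. The first term on the right is then positive and the second is
zero.

Next let $\zeta$ have order $d=N\prod_{p\mid N}p^{v_p(q)}$, where $v_p$
is the $p$-adic valuation. Then $\omega$ has order $N$, so
\eqref{eq:eval} is nonzero for all but at most one $\eta$. Take $\eta$
to be a sufficiently small negative power of $M$. Raising to the $q$th
power sends roots whose order is a constituent of $d$ to roots whose
order is a constituent of $N$. The constituents of $d$ therefore lie
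outside $S_{qA}$, and hence in $S_C$. Lemma~\ref{lem:poly} now gives
(ii), with coefficients in $\zz[1/M]$.

Conversely, let $P$ be as in (ii), failing $(T2)$ at $d$. By
Lemma~\ref{lem:poly}(1), the constituents of $d$ lie in $S_C$. Thus
$d\mid qM$ and $\Ph_d\mid A(X^q)$. For $N=d/\gcd(d,q)$ we get $N\mid M$
and $\Ph_N\mid A$. Each constituent of $N$ is the order of $\xi^q$ for a
root $\xi$ whose order is a constituent of $d$, and $A(\xi^q)\ne0$. So
no constituent of $N$ lies in $S_A$. As $\Ph_N\mid A$, the order $N$ is
neither $1$ nor a prime power.
\end{proof}

\begin{corollary}\label{cor:sixty}
The least $M$ such that some tile of $\zz_M$ has a polynomial weak
complement satisfying $(T1)$ and failing $(T2)$ is $M=60$.
\end{corollary}
\begin{proof}
The tile $\{0,2,3,4,6\}\subset\zz_{30}$ used in~\cite{KMMS} has mask
polynomial $\Ph_5\Ph_6$. Theorem~\ref{thm:dilation} with $q=2$ gives an
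example of period $60$. By~\cite[Proposition~6.4]{KMMS}, there is no
example whose period has at most two prime divisors. Below $60$ this
leaves $30$ and $42$, and we exclude every product $M=p_1p_2p_3$ of
three distinct primes.

Suppose that $A\subset\zz_M$ is an example, and let $f$ be the
coefficient function of its complement. By Lemma~\ref{lem:poly}(1), the
set $A$ vanishes at a mixed order and at none of its constituents. Since
$S_A\ne\varnothing$, we may assume that this order is $p_1p_2$, that $f$
does not vanish there, and that $S_A=\{p_3\}$. Then $A$ is the graph of
a map $\phi:\zz_{p_3}\to\zz_{p_1}\times\zz_{p_2}$.

The multiplicity function of the image of $\phi$ vanishes at order
$p_1p_2$, but not at $p_1$ or $p_2$. It therefore has the form
$\nu_1(y_1)+\nu_2(y_2)$, with both summands nonconstant and, after a
shift by a constant, nonnegative. So the image contains a full row and a
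full column, and its difference set is all of
$\zz_{p_1}\times\zz_{p_2}$. In particular, $\chi\circ\phi$ is
nonconstant for every nontrivial character $\chi$. Since $\Ph_{p_3}$ is
irreducible over the $p_1p_2$th cyclotomic field, $A$ does not vanish at
$p_1p_3$, $p_2p_3$, or $M$.

Hence $f(i,y)=u(i)+v(y)$, where $i\in\zz_{p_3}$ and $\widehat v$ is
supported at the orders $1$ and $p_1p_2$. Normalize $\min v=0$, so that
$u\ge0$. As $f$ is zero on $(A-A)\setminus\{0\}$, we get $v(y)=0$ for
all $y\ne0$. Then $\widehat v$ is constant, and it is zero at order
$p_1$. Thus $v=0$ and $f$ vanishes at order $p_1p_2$, a contradiction.
\end{proof}

\section{Set factors failing \texorpdfstring{$(T1)$ or $(T2)$}{(T1) or (T2)}}\label{sec:sets}

We apply the coset construction of Fan and Kiss~\cite{FK} to the sets
$T_1,T_2\subset\zz_{n^2}$ of Proposition~\ref{prop:common}(1). If each
of $W_0,\ldots,W_{\ell-1}$ is a translate of $T_1$ or $T_2$, then
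\begin{equation}\label{eq:stack}
 A=\bigcup_{j\in[\ell]}(j+\ell W_j)\subset\zz_{\ell n^2}
\end{equation}
has a PD weak complement. It equals $h_0(x)$ at $\ell x$ and is zero
outside the subgroup $\ell\zz_{\ell n^2}$.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
(1) Let $p_1<p_2<p_3$ be the primes. Choose an admissible triple in
which $a,b,c$ are powers of $p_3,p_1,p_2$, respectively. For instance,
take $a>p_1p_2$, and let $b$ and $c$ be the largest such powers below
$a$. Use \eqref{eq:stack} with $\ell=p_1$, $W_0=T_1$, and $W_j=T_2$ for
$j>0$.

If $\zeta\ne1$ has order dividing $a^2$, then
\[
 A(\zeta)=T_1(\zeta^\ell)+(\zeta+\cdots+\zeta^{\ell-1})\,T_2(\zeta^\ell).
\]
Exactly one of $T_1(\zeta^\ell)$ and $T_2(\zeta^\ell)$ is zero, and the
geometric sum is nonzero because $\ell<p_3$. Hence $A(\zeta)\ne0$. Since
$p_3$ divides $|A|=\ell abc$, Lemma~\ref{lem:CM} shows that $A$ is not a
tile.

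Every divisor of $a^2$ is the order of a difference in $T_1$ or $T_2$,
and hence of a difference in $A$. A spectrum of $A$ would therefore
vanish at every order $d>1$ dividing $a^2$. Its cardinality $\ell abc$
would then be divisible by $a^2$, which is false. The triple
$(a,b,c)=(5,2,3)$ gives $60$ elements in $\zz_{1800}$.

(2) Take $(a,b,c)=(5,2,3)$. In $\zz_{900}\times\zz_{11}$, let $A$ have
as its eleven layers the five sets $T_1+(x,0,0)$, $x\in[5]$, and the six
sets $T_2+(0,y,z)$, $(y,z)\in[2]\times[3]$. Then $h_0\otimes\delta_0$ is
a PD weak complement of $A$. The first five layers together are
equidistributed modulo $30$, and so are the last six. All layers have
$30$ points. Hence $\{2,3,5,11\}\subseteq S_A$. Since
$\prod_{s\in S_A}\Ph_s(1)$ divides $|A|=330$, this inclusion is an
equality and $(T1)$ holds.

At a character of order $5$, the first five layers have nonzero Fourier
transform and the last six have zero transform. As $\Ph_{11}$ is
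irreducible over the fifth cyclotomic field, $\Ph_{55}\mid A$ would
force these eleven values to be equal. So $(T2)$ fails.
\end{proof}

\begin{remark}
When $N$ has two prime divisors, the period in Theorem~\ref{thm:main}
has $18$. At least three are necessary,
by~\cite[Proposition~6.4]{KMMS}. We have not determined the least number
of prime divisors for which Question~\ref{q:pd} has a positive answer.
\end{remark}

\end{document}
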